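\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\wt}{\widetilde}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfZ}{\mathbf{Z}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\begin{document}

\title[The different function via discriminants]{The different function of a morphism of Berkovich curves via discriminants}
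\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Temkin and Trushin proved that the different function of a generically \'etale morphism of Berkovich curves is piecewise monomial and obeys a Riemann--Hurwitz formula at each inner point of type 2. We give an elementary proof, valid in all characteristics and at points of all types. The different is read off from the minimal polynomial of one function on the source, and the Riemann--Hurwitz formula then comes from the change of basis rule for discriminants. No norms or integral structures on sheaves of differentials are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. Following \cite{CTT}, we call a strictly $k$-analytic curve a \emph{nice compact curve} if it is quasi-smooth, separated and compact. Let $f\colon Y\to X$ be a generically \'etale morphism of such curves, not necessarily finite, and put $Y^\hyp=Y\setminus Y(k)$. The \emph{different function} of $f$ is defined on $Y^\hyp$ by $\delta_f(y)=\delta_{\calH(y)/\calH(f(y))}$, where
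$$\delta_{L/K}=\sup\{|b| : b\in L^\circ,\ b\,\Omega_{L^\circ/K^\circ}=0\}.$$
Write $n_y$ and $n_v$ for the multiplicities of $f$ at a point $y$ and at a branch $v$, and set
$$S_v=-\slope_v\delta_f+n_v-1.$$
Our purpose is to give a simple proof of the main theorem of \cite{CTT}, which reads as follows; see \cite[4.1.8, 4.5.4, 4.6.4]{CTT}. The terminology is recalled in Section~\ref{curvesec}.

\begin{theorem*}[Cohen--Temkin--Trushin]
(i) The function $\delta_f$ extends to a piecewise $|k^\times|$-monomial function $Y\to[0,1]$.

(ii) Let $y\in Y$ be of type 2 and $x=f(y)$. Then $S_v=0$ for all but finitely many branches $v$ at $y$, and if $y$ is inner then
$$2g(y)-2=n_y(2g(x)-2)+\sum_{v\in\Br(y)}S_v.$$
\end{theorem*}

The formula in (ii) holds even when the map of residue curves $h\colon C_y\to C_x$ is inseparable, so that there is no classical Riemann--Hurwitz formula to appeal to.

\subsection{Known results}

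\subsubsection{The proof by K\"ahler norms}
In \cite{CTT} the different is expressed as a ratio of norms on completed modules of differentials over $k$. These norms are computed from tame parameters, using results of Gabber and Ramero on the cotangent complex of valuation rings \cite[Chapter~6]{GR} and Temkin's theory of K\"ahler seminorms \cite{Tem16}. For (ii), one forms the unit ball of $\Omega_Y$ in the $G$-topology, finds its stalks, including those at points of rank two, and identifies the reduction of an infinite twist of it with $\Omega_{C_y}$. Brezner and Temkin \cite{BT} build on the same foundations to interpret $\delta_f$ as the norm of the trace section of the dualizing sheaf, and (ii) as a count of the zeros and poles of its reduction.

\subsubsection{Other Riemann--Hurwitz formulas}
For $\cha(k)=0$, Bojkovi\'c \cite{Boj} derives a formula for curves with boundary from the algebraic one by Runge approximation; his local terms are defined by derivatives on annuli. Over a discretely valued field, Waeterschoot \cite{Wae} obtains a formula on skeletons from log canonical divisors and a Poincar\'e--Lelong formula. Earlier formulas of this kind are due to Kato \cite[5.7]{Kat} and Huber \cite[7.3]{Hub}.

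\subsubsection{Discriminants and monogeneous rings}
Both of our tools have a history. Counting ramification by the discriminant goes back to Dedekind and Weber \cite{DW}. In non-archimedean geometry, discriminants were used by Kato \cite{Kat}, and their variation over discs and annuli was studied by L\"utkebohmert \cite{Lut} and Ramero \cite[\S2.3]{Ram}. The idea of writing $\calH(y)^\circ$ as a filtered union of monogeneous $\calH(x)^\circ$-algebras is Temkin's \cite[\S4.2]{Tem17}, who used it to develop higher ramification theory in a sequel to \cite{CTT}. Lemma~\ref{unionlem} is an explicit form of his result, and we prove it from scratch. Our contribution is to show that, with a suitable choice of generators, these two tools give the whole theorem.

\subsection{Main results and outline of the paper}

\subsubsection{A formula for the different}
In Section~\ref{fieldsec} we prove, directly from the definition, that
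$$\delta_{L/K}=|P'(t)|\,r^{1-n}$$
for a suitable $t\in L$. Here $P$ is the minimal polynomial of $t$, $n=[L:K]$, and $r$ is the distance from $t$ to $k$. A coordinate on a disc or an annulus is suitable, and this settles (i) near points of types 1, 3 and 4.

\subsubsection{Type 2 points}
Given a branch $u$ at $x$, we take a function $t$ whose reduction generates the algebra $(h_*\calO_{C_y})_u$. Choose $c\in k$ with $|c|=\delta_f(y)$. For $v$ over $u$, the number $S_v$ turns out to be the order at $v$ of the reduction of $P'(t)/c$. The norm of $P'(t)$ is a discriminant, so it changes by the square of a determinant when $u$ and $t$ are changed. Hence $\sum S_v=-2\deg h_*\calO_{C_y}$, which is (ii) by Riemann--Roch. Since we divide by $c$ before reducing, it makes no difference whether $h$ is separable. This is carried out in Section~\ref{difsec}.

The only geometric input is the standard local description of curves and their morphisms, listed in Section~\ref{curvesec}. As in \cite{CTT}, it rests on semistable reduction. None of it involves the different.

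\subsubsection{Applications}
The proof of the theorem is complete at the end of Section~\ref{difsec}. In Section~\ref{appsec} we add the deductions of its principal consequences in \cite{CTT}: the genus formulas, the characterization of simultaneous skeletons, and the topological ramification locus in degree $p$. These deductions are close to the original ones.

\section{One-dimensional analytic fields}\label{fieldsec}

\subsection{Rings of integers}

\subsubsection{Good generators}\label{goodsec}
Let $k\subseteq K\subseteq L$ be complete real-valued fields, with $L/K$ separable of finite degree $n$. We write $L^\circ$, $L^{\circ\circ}$ and $\wt L$ for the valuation ring, its maximal ideal and the residue field. An element $t\in L\setminus k$ is a \emph{good generator} of $L/K$ if one of the following holds:
\begin{itemize}
\item[(a)] $|t|=1$, and $\wt t\notin\wt k$ has degree $n$ over $\wt K$;
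\item[(b)] $k(t)$ is dense in $L$.
\end{itemize}
In both cases $L=K(t)$; in case (b) this is because $K(t)$ is closed. The \emph{radius} of $t$ is $r=\inf_{a\in k}|t-a|>0$. In case (a) it equals $1$.

A \emph{rescaling} of $t$ is an element $\tau=(t-a)/c$ of $L^\circ$, with $a\in k$ and $c\in k^\times$. Since $|k^\times|$ is dense in $(0,\infty)$, the infimum of $|c|$ over all rescalings is $r$. If $\tau'=(t-a')/c'$ is another rescaling and $|c'|\le|c|$, then
\begin{equation}\label{resceq}
\tau\in(c'/c)\,\tau'+k^\circ.
\end{equation}
So the rings $K^\circ[\tau]$ form a chain.

\begin{lemma}\label{unionlem}
If $t$ is a good generator, then $L^\circ$ is the union $R$ of the rings $K^\circ[\tau]$ over all rescalings $\tau$ of $t$.
\end{lemma}
\begin{proof}
In case (a), the basis $1,t,\dots,t^{n-1}$ of $L$ over $K$ is orthonormal, so $L^\circ=K^\circ[t]$. In case (b), consider
$$G=\{g\in L : \lambda g\in R\text{ for all }\lambda\in k\text{ with }|\lambda g|<1\}.$$
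This set contains $K$ and all $t-a$ with $a\in k$. It is closed under products: if $|\lambda gg'|<1$, we can write $\lambda=\mu\mu'$ in $k$ with $|\mu g|<1$ and $|\mu'g'|<1$. It is also closed under inverses. Indeed, let $\sum_{i=0}^m b_iT^{m-i}$, with $b_0=1$, be the minimal polynomial over $K$ of a non-zero $g\in G$. All its roots have absolute value $|g|$, so $|b_i|\le|g|^i$ and $|b_m|=|g|^m$. Thus
$$g^{-1}=-\sum_{i=0}^{m-1}b_ib_m^{-1}g^{m-1-i}$$
is a sum of elements of $G$ of absolute value at most $|g^{-1}|$, and therefore lies in $G$.

As $k$ is algebraically closed, it follows that $k(t)\subseteq G$, and so $k(t)\cap L^{\circ\circ}\subseteq R$. The ring $R$ is open, because it contains the $K^\circ$-span of a basis of $L$. By density, $L^{\circ\circ}\subseteq R$.

It remains to see that $R$ surjects onto $\wt L$. Its image is a $\wt K$-subalgebra of an algebraic extension of $\wt K$, hence a field. By the classification of points of the affine line, the residue field $\wt L$ of $k(t)$ is either $\wt k$ or $\wt k(\wt\tau)$ for some rescaling $\tau$. So the image is $\wt L$.
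\end{proof}

\subsection{The different}

\begin{theorem}\label{fieldth}
If $t$ is a good generator of $L/K$ with minimal polynomial $P$ and radius $r$, then $\delta_{L/K}=|P'(t)|\,r^{1-n}$.
\end{theorem}
\begin{proof}
Set $\rho=|P'(t)|r^{1-n}$. A rescaling $\tau=(t-a)/c$ has minimal polynomial $c^{-n}P(a+cT)\in K^\circ[T]$, whose derivative at $\tau$ is $c^{1-n}P'(t)\in L^\circ$. Hence $\rho\le1$, and
$$\Omega_{K^\circ[\tau]/K^\circ}\otimes_{K^\circ[\tau]}L^\circ=\bigl(L^\circ/c^{1-n}P'(t)L^\circ\bigr)\,d\tau.$$
By Lemma~\ref{unionlem}, $\Omega_{L^\circ/K^\circ}$ is the filtered colimit of these modules, and by \eqref{resceq} the transition maps are $d\tau\mapsto(c'/c)\,d\tau'$. So $b\in L^\circ$ kills $d\tau$ in the colimit if and only if some rescaling $\tau'$ with $|c'|\le|c|$ satisfies
$$|b|\le|P'(t)|\,|c|\,|c'|^{-n}.$$
If $|b|<\rho$, this holds for every $\tau$, since $|c|\ge r$ and we can take $|c'|$ close to $r$. Conversely, if it holds for every $\tau$, then $|b|\le|P'(t)||c|r^{-n}$, and letting $|c|$ tend to $r$ gives $|b|\le\rho$. The theorem follows because $|L^\times|$ is dense.
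\end{proof}

\section{Analytic curves}\label{curvesec}
This section fixes notation and states the standard facts that we use. General references are \cite[Chapter~4]{Ber90}, \cite[\S3.6]{Ber93}, \cite{BPR}, \cite{ABBR} and, for curves with boundary, \cite{Duc}.

\subsection{Conventions}

\subsubsection{Branches and slopes}
A \emph{branch} at $y$ is a germ of intervals $[y,z]$, and $\Br(y)$ is the set of branches. A \emph{radius parametrization} of an oriented interval is an increasing function $r$ such that $\log r$ measures the canonical length and $r$ has values in $|k^\times|$ at type 2 points. It equals $0$ or $\infty$ at an endpoint of type 1. We call a function $\phi$ \emph{monomial} on the interval if $\phi=ar^m$ with $a\in|k^\times|$ and $m\in\bfZ$. If the interval starts at $y$ along $v$, we set $\slope_v\phi=m$. Thus the slope is positive when $\phi$ grows as one leaves $y$. A function is \emph{piecewise $|k^\times|$-monomial} if each closed interval is a finite union of closed intervals on which it is monomial.

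\subsubsection{Multiplicities}
Let $f\colon Y\to X$ be a generically \'etale morphism of nice compact curves. It is quasi-\'etale outside a finite set $\Ram(f)\subset Y(k)$. The multiplicity $n_y$ is $[\calH(y):\calH(f(y))]$ for $y\in Y^\hyp$, and is the ramification index for $y\in Y(k)$. Let $d_y$ be the length of $\Omega_{Y/X,y}$; it is zero unless $y\in\Ram(f)$. If $y$ is not of type 2, we set $g(y)=0$, and $n_v=n_y$ for $v\in\Br(y)$.

\subsection{Local structure}

\subsubsection{Neighborhoods}\label{nbhdsec}
The boundary $\partial Y$ is a finite set of type 2 points. A point of type 1 or 4 has a basis of neighborhoods that are open discs. A point of type 3 has a basis of neighborhoods that are open annuli with this point on the skeleton. If $v$ is a branch at a type 2 point $y$, then each neighborhood of $y$ contains an \emph{annulus along $v$}, that is, an open annulus whose skeleton is an interval $(y,z)$ representing $v$.

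\subsubsection{Discs and annuli}\label{discsec}
The following facts are read from Newton polygons; see \cite[\S2]{BPR} and \cite[\S2]{ABBR}. A unit on a disc has constant absolute value, lying in $|k^\times|$. A non-constant function on a closed disc defines a finite morphism onto a closed disc, and the maximal point is the only preimage of the maximal point.

A unit on an annulus with coordinate $t$ has the form $ct^{\pm m}(1+\varepsilon)$, with $c\in k^\times$, $m\ge0$, and $|\varepsilon|<1$ everywhere. If $m>0$, it defines a finite morphism of degree $m$ onto an annulus. This morphism maps skeleton onto skeleton, and each point of the skeleton is the only preimage of its image. In particular, the unit is a coordinate if $m=1$.

\subsubsection{Type 2 points}\label{typetwosec}
Let $y$ be of type 2, so that $|\calH(y)^\times|=|k^\times|$. Let $C_y$ be the smooth projective $\wt k$-curve with function field $\wt{\calH(y)}$, and let $g(y)$ be its genus. Then $\Br(y)$ is the set of closed points of a dense open subset of $C_y$, which is all of $C_y$ exactly when $y$ is inner. If $\phi\in\calO_{Y,y}$ and $|\phi(y)|=1$, then
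\begin{equation}\label{slopeeq}
\slope_v|\phi|=-\ord_v\wt\phi;
\end{equation}
see \cite[Theorem~5.15]{BPR}.

Put $x=f(y)$. The induced map $h\colon C_y\to C_x$ has degree $n_y$, by the stability theorem of Grauert and Remmert; see \cite[\S6.3]{Tem10}. For $v\in\Br(y)$, let $n_v$ be the ramification index of $h$ at $v$. Then $f$ maps each sufficiently thin annulus along $v$ onto an annulus along $h(v)$, by a finite morphism of degree $n_v$; see \cite[\S4]{ABBR}.

\subsubsection{Local finiteness}\label{finsec}
Suppose that $f$ is \'etale at the type 2 point $y$. Then it restricts to a finite \'etale morphism $V\to U$ of degree $n_y$ between arbitrarily small affinoid neighborhoods of $y$ and $x$, and $\Br(y)=h^{-1}(\Br(x))$. This is the case when $y$ is inner, and then $x$ is inner too.

If $y\in\partial Y$, then by the definition of quasi-\'etale morphisms \cite[\S3]{Ber94}, a neighborhood of $y$ is a finite union of affinoid domains, each of which is also an affinoid domain in a curve \'etale over $X$. Each branch at $y$ starts inside one of these domains. Embeddings of domains preserve completed residue fields, so in studying $\delta_f$ along the branches at $y$ we may assume that $f$ is \'etale at $y$.

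\subsubsection{Characteristic polynomials}
Suppose that $f$ restricts to a finite morphism $V\to U$ of affinoid domains, of degree $n$. Then $\calO(V)$ is a projective $\calO(U)$-module of rank $n$, so each $t\in\calO(V)$ has a characteristic polynomial $P\in\calO(U)[T]$. For $x'\in U^\hyp$, the algebra $\calO(V)\otimes_{\calO(U)}\calH(x')$ is the product of the fields $\calH(z)$ over the preimages $z\in V$ of $x'$. Hence
\begin{equation}\label{prodeq}
P=\prod_{z\mapsto x'}P_z\quad\text{in }\calH(x')[T],
\end{equation}
where $P_z$ is the characteristic polynomial of $t(z)\in\calH(z)$ over $\calH(x')$. When $t(z)$ is a good generator, $P_z$ is its minimal polynomial.

\section{The different function}\label{difsec}

\subsection{Discs and annuli}

\begin{lemma}\label{coordlem}
Let $V\subseteq Y$ be a closed disc or annulus with coordinate $t$, and suppose that $f\colon V\to U$ is a finite morphism of degree $n$ onto an affinoid domain of $X$. Let $P$ be the characteristic polynomial of $t$, and set $D=P'(t)\in\calO(V)$.

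(i) The function $D$ has order $d_y$ at each $y\in V(k)$.

(ii) If $z\in V^\hyp$ is the only preimage of $f(z)$ in $V$, then $\delta_f(z)=|D(z)|\,r(z)^{1-n}$, where $r(z)=\inf_{a\in k}|t(z)-a|$.
\end{lemma}
\begin{proof}
The subring $\calO(U)[t]$ is closed in $\calO(V)$, being a submodule of a finite module over an affinoid algebra. It is also dense: it contains $k[t]$, and for an annulus it contains $t^{-1}$ because $P(0)$ is a unit. Comparing ranks, we get $\calO(V)=\calO(U)[T]/(P)$. So $\Omega_{V/U}\cong\calO_V/(D)$, which is (i). Since $k(t)$ is dense in $\calH(z)$, part (ii) follows from Theorem~\ref{fieldth} and \eqref{prodeq}.
\end{proof}

\begin{corollary}\label{anncor}
If $f$ restricts to a finite \'etale morphism $V\to U$ of closed annuli, then $\delta_f$ is monomial on the skeleton of $V$.
\end{corollary}
\begin{proof}
On the skeleton $\delta_f=|Dt^{1-n}|$, and $Dt^{1-n}$ is a unit on $V$.
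\end{proof}

\begin{corollary}\label{disccor}
Let $E\subset Y$ be an open disc with coordinate $t$, which $f$ maps into an open disc of $X$. Let $y\in E$, and suppose that $E\cap\Ram(f)\subseteq\{y\}$. Then there are an interval $[y,q]$ along which $r$ increases and a number $a\in|k^\times|$ such that
$$\delta_f=a\,r^{\,d_y+1-n_y}\quad\text{on }[y,q]\cap Y^\hyp.$$
\end{corollary}
\begin{proof}
For $z\in E$ of type 2 or 3, let $E_z\subset E$ be the closed disc with maximal point $z$. The discs $E_q\ni y$ with $q\ne y$ of type 2 are nested. Their intersection is $\{y\}$ if $y$ is of type 1 or 4, and is $E_y$ otherwise. In both cases $y$ is the only preimage of $x=f(y)$ in it. The fibers of $f$ are finite, so $y$ is the only preimage of $x$ in some $V=E_q$. Then $V\to f(V)$ is finite of degree $n_y$.

Let $z\in(y,q]$, and let $z'\in V$ satisfy $f(z')=f(z)$. Then $f(E_{z'})=f(E_z)$ contains $x$, so $y\in E_{z'}$. Thus $E_z$ and $E_{z'}$ are nested, and \S\ref{discsec}, applied to the larger one, gives $z=z'$. So Lemma~\ref{coordlem}(ii) applies on all of $[y,q]\cap Y^\hyp$. By Lemma~\ref{coordlem}(i), $D$ is a unit if $y\in Y^\hyp$, and is a unit times $(t-t(y))^{d_y}$ if $y\in Y(k)$. In the second case $|t-t(y)|=r$ on $[y,q]$.
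\end{proof}

\subsection{Branches at a type 2 point}

\subsubsection{Adapted functions}\label{adaptsec}
Let $y$ be a type 2 point at which $f$ is \'etale. Set $x=f(y)$, $K=\calH(x)$, $L=\calH(y)$ and $n=n_y$. The sheaf of algebras $\calE=h_*\calO_{C_y}$ is a vector bundle of rank $n$ on $C_x$.

Let $u\in\Br(x)$. We call $t\in\calO_{Y,y}$ \emph{adapted to $u$} if $|t(y)|=1$ and its reduction $\theta\in\wt L$ has the following two properties:
\begin{itemize}
\item[(1)] $\theta$ is regular at the points of $h^{-1}(u)$ and takes distinct values at them;
\item[(2)] $\theta-\theta(v)$ is a uniformizer at $v$ for each $v\in h^{-1}(u)$.
\end{itemize}
Such a $\theta$ exists by weak approximation, and it lifts to $\calO_{Y,y}$ because this ring is dense in $L$.

By the Chinese remainder theorem, $\theta$ generates the $\wt k$-algebra
$$\calE_u/\mathfrak m_u\calE_u=\prod_{v\mapsto u}\calO_{C_y,v}/\mathfrak m_v^{n_v}.$$
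By Nakayama's lemma, $1,\theta,\dots,\theta^{n-1}$ is a basis of $\calE_u$. In particular, $t$ is a good generator of $L/K$ of type (a). Choose $V\to U$ as in \S\ref{finsec} with $t\in\calO(V)$, let $P$ be the characteristic polynomial of $t$, and set $D_t=P'(t)\in\calO(V)$. Theorem~\ref{fieldth} gives
\begin{equation}\label{centereq}
\delta_f(y)=|D_t(y)|.
\end{equation}
We fix once and for all $c\in k$ with $|c|=\delta_f(y)$. For every adapted $t$, the function $D_t/c$ then has a non-zero reduction $\psi_t\in\wt L^\times$.

\begin{lemma}\label{branchlem}
Let $t$ be adapted to $u$, and let $v\in h^{-1}(u)$. Then $\delta_f$ is monomial on some closed interval $[y,q]$ along $v$, and $S_v=\ord_v\psi_t$.
\end{lemma}
\begin{proof}
For each $w\in h^{-1}(u)$, lift $\theta(w)$ to $a_w\in k^\circ$. By \eqref{slopeeq}, $|t-a_w|$ has slope $-1$ at $w$. So on a thin annulus $A_w\subset V$ along $w$, the function $t-a_w$ is a coordinate and $|t-a_w|<1$. These annuli are disjoint, since the $a_w$ have distinct reductions.

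Take $z\neq y$ on the skeleton of $A_v$, close to $y$, and put $x'=f(z)$. By \S\ref{typetwosec} and \S\ref{discsec}, the skeleton of each $A_w$ contains a preimage $z_w$ of $x'$ of multiplicity $n_w$, and $z_v=z$. As $\sum_w n_w=n$, there are no other preimages in $V$. Thus \eqref{prodeq} reads $P=\prod_wP_{z_w}$.

Each root $\alpha$ of $P_{z_w}$ is conjugate to $t(z_w)$ over $\calH(x')$, so $|\alpha-a_w|<1$. If $w\ne v$, then $|a_v-a_w|=1$, and hence $|t(z)-\alpha|=1$. Therefore
$$|D_t(z)|=|P_z'(t(z))|\prod_{w\ne v}|P_{z_w}(t(z))|=|P_z'(t(z))|.$$
Since $t-a_v$ is a coordinate on $A_v$, the element $t(z)$ is a good generator of type (b), with radius $|t(z)-a_v|$. By Theorem~\ref{fieldth},
$$\delta_f(z)=|D_t(z)|\cdot|t(z)-a_v|^{1-n_v}.$$
By \eqref{centereq}, this equality also holds at $z=y$. Its right side is the absolute value of a function invertible near $y$, so it is monomial on some $[y,q]$. By \eqref{slopeeq}, its slope is $-\ord_v\psi_t+n_v-1$.
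\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Piecewise monomiality}
Corollary~\ref{disccor} applies at each point $y$ of type 1 or 4, by \S\ref{nbhdsec}. If $y$ is of type 1, we define $\delta_f(y)\in[0,1]$ as the limit of $\delta_f$ along the unique branch at $y$.

\begin{theorem}\label{pmth}
Let $f\colon Y\to X$ be a generically \'etale morphism of nice compact curves. Then $\delta_f\colon Y\to[0,1]$ is piecewise $|k^\times|$-monomial. Its slope at a point $y$ of type 1 or 4 is $d_y+1-n_y$.
\end{theorem}
\begin{proof}
Closed intervals are compact, so it is enough to show that $\delta_f$ is monomial on a closed initial segment of each branch at each point $y$. For types 1 and 4 this is Corollary~\ref{disccor}, which also gives the slope. For type 2 it follows from \S\ref{finsec} and Lemma~\ref{branchlem}.

Let $y$ be of type 3. Choose an open annulus with coordinate $s$ having $f(y)$ on its skeleton. In its preimage, choose a closed annulus $V$ that avoids $\Ram(f)$ and has $y$ in the interior of its skeleton. Since $|s(f(y))|\notin|k^\times|$, the unit $f^*s$ on $V$ has a non-zero exponent. So $V\to f(V)$ is a finite \'etale morphism of annuli, and Corollary~\ref{anncor} applies.
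\end{proof}

\subsubsection{Local Riemann--Hurwitz}
It remains to compare functions adapted to different branches at $x$.

\begin{theorem}\label{RHth}
Let $f\colon Y\to X$ be a generically \'etale morphism of nice compact curves, let $y\in Y$ be of type 2, and let $x=f(y)$. Then $S_v=0$ for almost all $v\in\Br(y)$. If $y$ is inner, then
$$2g(y)-2=n_y(2g(x)-2)+\sum_{v\in\Br(y)}S_v.$$
\end{theorem}
\begin{proof}
By \S\ref{finsec} we may assume that $f$ is \'etale at $y$, and we use the notation of \S\ref{adaptsec}. Fix a function $t$ adapted to some branch at $x$, and let $\theta$ be its reduction. Then $t$ is adapted to almost all branches $u$. Indeed, $1,\theta,\dots,\theta^{n-1}$ is a basis of $\calE$ on a dense open set, and there (1) holds. Also $d\theta\neq0$, so (2) fails at only finitely many points. Thus $S_v=\ord_v\psi_t=0$ for almost all $v$, by Lemma~\ref{branchlem}.

Now let $y$ be inner. For each closed point $u\in C_x$ choose $t_u$ adapted to $u$, taking $t_u=t$ for almost all $u$. Let $M_u\in\mathrm{GL}_n(K^\circ)$ be the matrix that expresses the basis $(t_u^i)_{0\le i<n}$ of $L^\circ$ in terms of the basis $(t^i)_{0\le i<n}$. The classical identity
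$$N_{L/K}(D_t)=(-1)^{n(n-1)/2}\det\bigl(\Tr_{L/K}(t^{i+j})\bigr)_{0\le i,j<n},$$
applied to $t$ and to $t_u$, shows that $N_{L/K}(D_{t_u})=(\det M_u)^2N_{L/K}(D_t)$. Divide by $c^n$ and reduce. Norms commute with reduction, because a $K^\circ$-basis of $L^\circ$ reduces to a $\wt K$-basis of $\wt L$. Writing $N=N_{\wt L/\wt K}$, we obtain
$$N(\psi_{t_u})=(\det\wt M_u)^2\,N(\psi_t)\quad\text{in }\wt K^\times.$$
For any $\psi\in\wt L^\times$ one has $\ord_uN(\psi)=\sum_{v\mapsto u}\ord_v\psi$. This needs no separability: for $\psi\in\calE_u$, both sides are the length of $\calE_u/\psi\calE_u$. So Lemma~\ref{branchlem} gives
$$\sum_{v\mapsto u}S_v=2\ord_u\det\wt M_u+\ord_uN(\psi_t).$$

Sum over $u$. The last terms add up to $0$, the degree of a principal divisor. The rational section $e=1\wedge\theta\wedge\dots\wedge\theta^{n-1}$ of $\det\calE$ has order $-\ord_u\det\wt M_u$ at $u$, since $(\det\wt M_u)\,e$ generates $\det\calE_u$. Hence
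$$\sum_vS_v=-2\deg\calE.$$
Finally, Riemann--Roch gives $1-g(y)=\chi(\calE)=\deg\calE+n(1-g(x))$.
\end{proof}

\begin{example}
Let $\cha(k)=p$ and $0<|b|<1$, and let $f\colon\bfP^1_k\to\bfP^1_k$ be given by $s=t^p+bt$. At the Gauss point $y$, the map $h$ is purely inseparable. The function $t$ is adapted to each $u\ne\infty$, and $D_t=b$. So $\delta_f(y)=|b|$, and $S_v=0$ for $v\neq\infty$. At infinity we use $t^{-1}$, whose minimal polynomial is $T^p-bs^{-1}T^{p-1}-s^{-1}$. With $c=b$ we get $\psi_{1/t}=\theta^{2-2p}$. Thus $S_\infty=2p-2$, in agreement with the theorem.
\end{example}

\section{Applications}\label{appsec}
In this section $f$ is also assumed to be finite. We recover \cite[6.1.9, 6.2.3, 6.2.7, 6.3.4, 7.1.4]{CTT}.

\subsection{The different and skeletons}

\subsubsection{Skeletons}
A \emph{skeleton} of $X$ is a finite graph $\Gamma_X\subset X$ whose complement is a disjoint union of open discs. Its vertex set $\Gamma_X^0$ is required to consist of points of types 1 and 2, and to contain $\partial X$ and the points of positive genus. Each open edge is then the skeleton of a component of $X\setminus\Gamma_X^0$ that is an increasing union of closed annuli.

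A \emph{skeleton of $f$} is a pair of skeletons with $\Gamma_Y=f^{-1}(\Gamma_X)$ and $\Gamma_Y^0=f^{-1}(\Gamma_X^0)\supseteq\Ram(f)$. By simultaneous semistable reduction \cite{ABBR,Duc}, one exists with $\Gamma_X^0$ containing any given finite set of points of types 1 and 2.

\begin{lemma}\label{trivlem}
Let $(\Gamma_Y,\Gamma_X)$ be a skeleton of $f$. Then $\delta_f$ is monomial on each edge of $\Gamma_Y$. At a point $z\notin\Gamma_Y$, its slope towards $\Gamma_Y$ is $1-n_z$. Moreover, $S_v=0$ for each branch $v$ pointing away from $\Gamma_Y$.
\end{lemma}
\begin{proof}
The first two claims follow from Corollaries \ref{anncor} and \ref{disccor}. The third follows from the second, since $n_z=n_v$ on an open initial segment of $v$.
\end{proof}

\subsubsection{The genus formula}
For $y\in Y$, set
$$R_y=2g(y)-2-n_y\bigl(2g(f(y))-2\bigr)-\sum_{v\in\Br(y)}S_v.$$
By Section~\ref{difsec}, $R_y=d_y$ for $y\notin\partial Y$. So $R_y=0$ outside $\Ram(f)\cup\partial Y$.

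Let $Z\subset X$ be a finite, possibly empty, set of type 2 points. Let $U$ be a connected component of $X\setminus Z$, let $W$ be a connected component of $f^{-1}(U)$, and let $n$ be the degree of $W\to U$. Put $g(W)=h^1(W)+\sum_{y\in W}g(y)$, and let $W_\infty$ be the set of branches that start outside $W$ and point into $W$. Define $g(U)$ and $U_\infty$ in the same way. Then $\sum_{v\in W_\infty}n_v=n\cdot\#U_\infty$.

\begin{theorem}\label{genusth}
With this notation,
$$2g(W)-2-n(2g(U)-2)=\sum_{y\in W}R_y+\sum_{v\in W_\infty}(2n_v-2-S_v).$$
\end{theorem}
\begin{proof}
Take a skeleton of $f$ such that $\Gamma_X^0$ contains $Z$ and meets $U$. For a vertex $y$ of valency $\val(y)$, put $\kappa(y)=2g(y)-2+\val(y)$. Counting vertices and edges shows that the sum of $\kappa$ over the vertices in $W$ is $2g(W)-2+\#W_\infty$, and likewise for $U$.

By Lemma~\ref{trivlem}, only the branches $e$ along edges contribute to $R_y$ at a vertex $y$. Their multiplicities add up to $n_y\val(f(y))$, so
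$$R_y=\kappa(y)-n_y\kappa(f(y))+\sum_e\slope_e\delta_f.$$
Sum over the vertices in $W$. As $\delta_f$ is monomial on edges, the slopes cancel in pairs, except that each $v\in W_\infty$ leaves a term $-\slope_v\delta_f$. Hence
$$\sum_{y\in W}R_y=2g(W)-2-n(2g(U)-2)+\sum_{v\in W_\infty}(1-n_v-\slope_v\delta_f),$$
which is the required formula.
\end{proof}

\subsubsection{A characterization of skeletons}
The last claim of Lemma~\ref{trivlem} has a converse.

\begin{theorem}
Let $\Gamma_X$ be a skeleton of $X$, and let $\Gamma_Y=f^{-1}(\Gamma_X)$. The pair $(\Gamma_Y,\Gamma_X)$ is a skeleton of $f$, possibly after subdividing edges, if and only if $\Ram(f)\subset\Gamma_Y$ and $S_v=0$ for each branch $v$ that starts on $\Gamma_Y$ and leaves it.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{trivlem}. For sufficiency, let $U$ be a component of $X\setminus\Gamma_X$, and let $W$ be a component of $f^{-1}(U)$. Then $U$ is an open disc, and $W$ avoids $\Ram(f)\cup\partial Y$. Theorem~\ref{genusth} becomes $2g(W)-2+2n=2n-2\,\#W_\infty$. Since $W_\infty\neq\emptyset$, we get $g(W)=0$ and $\#W_\infty=1$.

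Gluing a disc to $W$ along an annulus at its only end gives a smooth proper curve of genus $0$. So $W$ is the complement of a closed disc in $\bfP^1_k$, that is, an open disc. Finally, $\Gamma_Y$ is a subgraph of a large enough skeleton of $f$, and the vertices of that skeleton supply the subdivision.
\end{proof}

\subsection{Coverings of degree $p$}

\begin{theorem}
Suppose that $\deg f=p=\cha(\wt k)$, and let $(\Gamma_Y,\Gamma_X)$ be a skeleton of $f$. Let $z\notin\Gamma_Y$ retract to $q\in\Gamma_Y$, and let $l$ be the length of $[q,z]$. Then $n_z=p$ if $(p-1)l\le-\log\delta_f(q)$, and $n_z=1$ otherwise.
\end{theorem}
\begin{proof}
By the proof of Corollary~\ref{disccor}, the multiplicity at any point outside $\Gamma_Y$ is the degree $m$ of a finite \'etale morphism of closed unit discs. Such a morphism is given by a series $\sum b_it^i$ with $|b_m|=\max_i|b_i|=1$ and with invertible derivative. If $m>1$, this forces $|mb_m|<|b_1|\le1$, so $p$ divides $m$. Hence $m\in\{1,p\}$.

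By Lemma~\ref{trivlem}, $\delta_f$ is non-decreasing from $q$ to $z$. It has slope $p-1$ wherever $\delta_f<1$, since the multiplicity cannot be $1$ there. So at distance $l'$ from $q$,
$$\log\delta_f=\min\bigl(0,\ \log\delta_f(q)+(p-1)l'\bigr).$$
The slope of this function at $z$ towards $q$ is $1-n_z$, and the theorem follows.
\end{proof}

\end{document}
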